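# Summable regret in margin-free policy learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luedtke and Chambaz showed that, under a fixed distribution, empirical value maximization over a Donsker class has regret $o_P(n^{-1/2})$. Later work showed that no fixed faster rate holds, even for VC classes. We prove a stronger bound of a different kind. For a class of VC dimension $d$ and every distribution,
$$\sum_{n\ge1}n^{-1/2}\,\mathbb E[\mathrm{Regret}_n]\lesssim\sqrt d,$$
apart from the usual nuisance remainder. This follows from an inequality that holds for every policy class. When the covariate law is known, a penalized rule satisfies the same bound with the Gaussian width in place of $\sqrt d$. That bound is optimal up to a constant, and it covers all Donsker classes and some non-Donsker ones. We also show that summability cannot be improved.

## 1. Setting and previous results

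We observe i.i.d. copies of $O=(X,A,Y)\sim P$, with $A\in\{0,1\}$ and $X\sim\mu$. Let $P_n$ be the empirical measure, and let $\Pi$ be a class of policies $\pi:\mathcal X\to\{0,1\}$. For measurability we take $\Pi$ countable. The results extend at once if every policy is a pointwise limit from a fixed countable subclass. The letters $c,C$ denote positive universal constants.

Put $Q(a,x)=\mathbb E[Y\mid A=a,X=x]$ and $V(\pi)=\mathbb E\,Q(\pi(X),X)$. A *score* is a function $\Gamma(O)$ with
$$|\Gamma|\le M,\qquad \mathbb E[\Gamma\mid X]=Q(1,X)-Q(0,X).$$
Under the assumptions of [LC], namely bounded rewards and strong positivity, two examples are the inverse-propensity and doubly robust scores:
$$\frac{(2A-1)Y}{P(A\mid X)},\qquad Q(1,X)-Q(0,X)+\frac{(2A-1)(Y-Q(A,X))}{P(A\mid X)}.$$
The regret and the empirical regret are
$$R(\pi)=\sup_{\pi'\in\Pi}P\Gamma\pi'-P\Gamma\pi,\qquad \widehat R_n(\pi)=\sup_{\pi'\in\Pi}P_n\Gamma\pi'-P_n\Gamma\pi .$$
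An *empirical risk minimizer* (ERM) is any $\hat\pi_n$ with $\widehat R_n(\hat\pi_n)=0$. Agnostic binary classification is the special case in which $\Gamma\in\{\pm1\}$ is the label.

We will bound
$$B_n=\sup_{\pi\in\Pi}\{R(\pi)-2\widehat R_n(\pi)\}\ge0,$$
which dominates the regret of every ERM.

It also controls the estimators of [LC]. For the doubly robust score, their remainder is
$$\mathrm{Rem}_n=\sup_\pi|\widehat V(\pi)-V(\pi)-(P_n-P)f_\pi|,$$
where $f_\pi$ is the efficient influence function. The quantity $V(\pi)+(P_n-P)f_\pi$ equals $P_n\Gamma\pi$ plus a term free of $\pi$. So if $\hat\pi_n$ maximizes $\widehat V$ to within $\eta_n$, then $\widehat R_n(\hat\pi_n)\le2\,\mathrm{Rem}_n+\eta_n$, and
$$R(\hat\pi_n)\le B_n+4\,\mathrm{Rem}_n+2\eta_n. \tag{1}$$

**Best previous margin-free results.**

- The minimax regret over a class of VC dimension $d$ has order $\sqrt{d/n}$ (Kitagawa and Tetenov [KT]; Athey and Wager [AW]).
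- Luedtke and Chambaz [LC] proved $R(\hat\pi_n)=o_P(n^{-1/2})$ for fixed $P$, when $\Pi$ is Donsker and $\mathrm{Rem}_n=o_P(n^{-1/2})$.
- Hanneke and Xu [HX] proved that ERM classification over a VC class has expected regret $o(n^{-1/2})$. For infinite classes, they showed that any given $o(n^{-1/2})$ sequence is exceeded infinitely often by some ERM under some $P$.
- Hanneke and Moran [HM] characterized the classes whose optimal fixed-distribution rate, over all algorithms, is exactly $o(n^{-1/2})$ in this sense.
- Whitehouse, Brunskill and Syrgkanis [WBS] proved little-$o$ bounds in expectation for VC-type policy classes with adaptively collected data.

These upper bounds allow a learning curve such as $1/(\sqrt n\log n)$. They also set no limit, uniform in $P$, on how long the regret can stay at the minimax level.

## 2. New results

Call $I_k=\{4^k,\dots,4^{k+1}-1\}$ the $k$th *scale*. For a nonnegative sequence, define
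$$\|b_n\|_{[m]}=\sum_{k=0}^m\max_{n\in I_k}\sqrt n\,b_n,\qquad \|b_n\|_*=\sup_m\|b_n\|_{[m]}.$$
If $\|b_n\|_*<\infty$, then
$$b_n\le\frac{\|b_n\|_*}{\sqrt n},\qquad b_n=o(n^{-1/2}),\qquad \sum_n\frac{b_n}{\sqrt n}\le2\|b_n\|_* .$$

Let $K_n$ be the number of vectors $(\pi(X_1),\dots,\pi(X_n))$ with $\pi\in\Pi$. The *VC entropy* is $H_n=\mathbb E\log K_n$. It is nondecreasing and subadditive in $n$.

**Theorem 1 (ERM over any class).** For every $\Pi$, $P$ and $m\ge0$,
$$\|\mathbb EB_n\|_{[m]}\le CM\sum_{k=0}^m2^{-k}H_{4^k}. \tag{2}$$
Consequently, for every $N$,
$$\sum_{n\le N}\frac{\mathbb EB_n}{\sqrt n}\le CM\sum_{n\le N}\frac{H_n/n}{\sqrt n}. \tag{3}$$
If $\Pi$ has VC dimension $d$, then $\|\mathbb EB_n\|_*\le CM\sqrt d$.

Inequality (3) says that, on average over sample sizes, the regret is bounded by the noise-free rate $H_n/n$.

For VC classes, Theorem 1 contains both the minimax upper bound and the $o(n^{-1/2})$ bound. It also gives the following, for every ERM and every $P$:

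- At most $C/\varepsilon$ scales contain an $n$ with $\mathbb ER(\hat\pi_n)>\varepsilon M\sqrt{d/n}$.
- $\liminf_n\sqrt n\,(\log n)(\log\log n)\,\mathbb ER(\hat\pi_n)=0$.

By (1), finiteness of $\|\mathbb ER(\hat\pi_n)\|_*$ survives nuisance estimation if, for example, $\mathbb E(\mathrm{Rem}_n+\eta_n)=O(n^{-1/2}(\log n)^{-1-\varepsilon})$.

The next theorem weakens the Donsker assumption. Let $W$ be the centered Gaussian process with $\mathbb EW(\pi)W(\pi')=\mu(\pi\pi')$. The *Gaussian width* of $\Pi$ is $w=\mathbb E\sup_{\pi\in\Pi} W(\pi)$.

For lower bounds we use the following randomized trials. Given $g:\mathcal X\to[-1,1]$, the law $P_g$ draws $X\sim\mu$, a sign $\Gamma\in\{\pm1\}$ with conditional mean $g(X)$, and an independent fair coin $A$. It sets $Y=(2A-1)\Gamma/2$. Both scores above then equal $\Gamma$. A *rule* is any sequence of possibly randomized estimators with values in $\Pi$.

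**Theorem 2 (Gaussian width).**

(a) Suppose $w<\infty$. There are finite sets $\Pi_n\subset\Pi$ and penalties $\mathrm{pen}_n:\Pi_n\to[0,\infty)$, depending only on $(\Pi,\mu,M)$, with the following property. Put
$$J_n(\pi)=P_n\Gamma\pi-\mathrm{pen}_n(\pi),\qquad B_n^\circ=\max_{\pi\in\Pi_n}\Big\{R(\pi)-2\big(\max_{\Pi_n}J_n-J_n(\pi)\big)\Big\}.$$
Then, for every $P$ with covariate law $\mu$,
$$\|\mathbb EB^\circ_n\|_*\le CMw .$$
In particular, maximizers of $J_n$ satisfy $\|\mathbb ER(\hat\pi_n)\|_*\le CMw$. An $\eta_n$-maximizer of $\widehat V-\mathrm{pen}_n$ over $\Pi_n$ satisfies (1) with $B_n^\circ$ in place of $B_n$.

(b) For every $(\Pi,\mu)$, including those with $w=\infty$, every rule satisfies
$$\sup_g\sum_n\frac{\mathbb E_gR(\hat\pi_n)}{\sqrt n}\ge cw,\qquad \sup_g\sup_n\sqrt n\,\mathbb E_gR(\hat\pi_n)\ge cw .$$

Thus
$$\inf_{\text{rules}}\ \sup_g\|\mathbb E_gR(\hat\pi_n)\|_*\asymp w .$$
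Whenever some rule attains the rate $n^{-1/2}$ uniformly in $g$, some rule attains the summable bound.

Every Donsker class has $w<\infty$, because its limiting Gaussian process is bounded. The converse fails. Take the indicators of independent events of probabilities $1/\log(i+2)$, $i\ge1$. A union bound gives $w<\infty$. By Borel–Cantelli, infinitely many of these events contain the whole sample, so the class is not even Glivenko–Cantelli.

**Theorem 3 (summability is sharp).** Let $b_n\ge0$ be nonincreasing, with $\sum_nb_n/\sqrt n<\infty$.

(a) Let $\mu$ be uniform on $[0,1]$ and $\Pi=\{1_{[0,t]}:0\le t\le1\}$. There is a $g$ such that every ERM has $\mathbb E_gR(\hat\pi_n)\ge b_n$ for all large $n$.

(b) There is a pair $(\Pi,\mu)$, with $w<\infty$ and $\sum_n H_n/n^{3/2}<\infty$, such that for every rule some $g$ gives $\mathbb E_gR(\hat\pi_n)\ge b_n$ for all large $n$.

By Theorem 1, both conclusions fail when $\sum_n b_n/\sqrt n=\infty$. So a nonincreasing sequence is an eventual lower bound for some ERM learning curve on a VC class **if and only if** $\sum_nb_n/\sqrt n<\infty$. For $b_n=n^{-1/2}(\log n)^{-\alpha}$, the condition is $\alpha>1$.

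The last result explains why Theorem 2 changes the estimator. Part (a) recovers the rate of [LC]. Part (b) shows that, for unmodified ERM, the Donsker property alone gives nothing more.

**Proposition 4.**

(a) If $\Pi$ is Donsker, then $\mathbb EB_n=o(n^{-1/2})$.

(b) For every positive sequence $\varepsilon_n\to0$, there are a law $P$ and a Donsker class for which every ERM has $\mathbb ER(\hat\pi_n)\ge\varepsilon_n/\sqrt n$ for all large $n$.

**Scope.** We treat i.i.d. data, binary actions and the mean value, as in the main theorem of [LC]. The rule in Theorem 2 uses $\mu$, and we make no computational claim for it. We do not treat the adaptive sampling of [WBS], or summability for all the classes covered by [HM].

**Method.** From now on, scale so that $M=1$. Put $Z_n(\pi)=\sqrt n(P_n-P)\Gamma\pi$, and let $G$ be the centered Gaussian process with the same covariance. Define $\Psi_n(\lambda)=\sup_\Pi(Z_n-\lambda R)$. Then $\sqrt n\widehat R_n=\Psi_n(\sqrt n)-Z_n+\sqrt nR$, and hence
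$$\sqrt n\,B_n=2\big[\Psi_n(\sqrt n/2)-\Psi_n(\sqrt n)\big]. \tag{4}$$
If $Z_n$ were replaced by $G$, these differences would telescope across scales. The same mechanism underlies the Gaussian area identities of Pathak and Zhivotovskiy [PZ] and Zadik [Z].

The main work is to compare $Z_n$ with $G$ so that the errors are summable, with no logarithmic loss. We use Lindeberg's method with a soft maximum, in the spirit of [Ch, CCK]. Our soft maximum is nested along a chaining tree, with one temperature per node. A similar nesting appears in chained exponential weights [GG].

## 3. Gaussian comparison on a tree

Let $\rho(\pi,\pi')=\mu(\pi\ne\pi')^{1/2}$. Fix successively finer partitions $\mathcal A_0=\{\Pi\},\mathcal A_1,\dots$ of $\Pi$ with $|\mathcal A_j|\le2^{2^j}$. They form a tree, whose nodes at level $j$ are the cells of $\mathcal A_j$. Write $j(v)$ for the level of $v$, and $v\prec t$ if $v$ is a strict ancestor of $t$.

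Give each node $v$ a representative $\pi_v$ in its cell. Give it also a number $\delta_v\in[0,1]$ that bounds the $\rho$-diameter of the cell and is nonincreasing along branches. We write $R(v)$, $Z_n(v)$ and $G(v)$ for the values at $\pi_v$. For $\pi$ in the cell $v$,
$$|R(\pi)-R(v)|\le\delta_v^2,\qquad \operatorname{Var}\big(\Gamma(\pi-\pi_v)\big)\le\delta_v^2. \tag{5}$$

Define
$$s_v=2^{j(v)/2}\delta_v,\qquad \nu_v=2^{j(v)}/\delta_v^2\in[1,\infty].$$
Then $\delta_v^2=s_v/\sqrt{\nu_v}$, and $\nu_v$ at least doubles from parent to child.

Call $v$ *open at stage $k$* if $\nu_v\le4^k$. Let $T_k$ consist of the first non-open node on each branch. This set is finite, and its cells partition $\Pi$. For $k<0$ it consists of the root alone. For $t\in T_k$, put
$$h_k(t)=\sum_{v\prec t}s_v(\nu_v/4^k)^{1/6}.$$

**Lemma 5.** There is a universal $C_0\ge2$ such that, for all $k\ge0$, $n\ge4^k$ and $a\in\mathbb R^{T_k}$,
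$$\mathbb E\max_{T_k}(a+G-C_0h_k)\le\mathbb E\max_{T_k}(a+Z_n)\le\mathbb E\max_{T_k}(a+G+C_0h_k).$$

The error stays inside the maximum. Theorem 2 depends on this.

*Proof.* We may assume the root is open, since otherwise the claim is trivial.

**Step 1: a nested soft maximum.** For open $v$, put $\beta_v=2^k(\nu_v/4^k)^{1/3}$. These numbers increase along branches, are at most $2^k$, and satisfy
$$2^{j(v)}/\beta_v=2^{-k}\beta_v^2\delta_v^2=s_v(\nu_v/4^k)^{1/6}. \tag{6}$$
For $z\in\mathbb R^{T_k}$, set $F_t(z)=z_t$ for $t\in T_k$. For open $v$, set
$$F_v(z)=\frac1{\beta_v}\log\sum_{u\text{ child of }v}e^{\beta_vF_u(z)}.$$
Let $F=F_{\rm root}$. It is nondecreasing in each coordinate and 1-Lipschitz in the sup norm. A node at level $j$ has at most $2^{2^{j+1}}$ children, so induction and (6) give
$$\max z\le F(z)\le\max(z+2h_k). \tag{7}$$

**Step 2: derivatives.** Fix a direction $x\in\mathbb R^{T_k}$ with $\max x-\min x\le b$. Primes denote derivatives at $z$ in this direction. For a child $u$ of $v$, put
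$$p_{vu}=e^{\beta_v(F_u-F_v)},\qquad D_{vu}=F_u'-F_v'.$$
Then $\sum_up_{vu}=1$, $\sum_up_{vu}D_{vu}=0$ and $p_{vu}'=\beta_vD_{vu}p_{vu}$. Differentiating $F_v'=\sum_up_{vu}F_u'$ gives
$$F_v''=\sum_up_{vu}\big(F_u''+\beta_vD_{vu}^2\big),\qquad F_v'''=\sum_up_{vu}\big(F_u'''+3\beta_vD_{vu}F_u''+\beta_v^2D_{vu}^3\big).$$

Run a Markov chain $v_0,v_1,\dots$ from the root, with transition probabilities $p_{vu}$, until it reaches $T_k$. Write $\mathbf E$ for expectation over this chain and $q_z$ for the law of its endpoint. Then $q_z=\nabla F(z)$.

Put $\beta_i=\beta_{v_i}$, $m_i=F'_{v_i}$ and $D_i=m_{i+1}-m_i$. Here $m_i$ is the conditional mean of $x$ at the endpoint given $v_i$, so $|m_i-m_j|\le b$. Unrolling the recursions gives
$$F''=\mathbf E\sum_j\beta_jD_j^2,\qquad F'''=\mathbf E\sum_j\Big(\beta_j^2D_j^3+3\beta_jD_j^2\sum_{i<j}\beta_iD_i\Big).$$
In particular, $F$ is convex. With $\beta_{-1}=0$, summation by parts gives
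$$\Big|\sum_{i<j}\beta_iD_i\Big|=\Big|\sum_{i<j}(\beta_i-\beta_{i-1})(m_j-m_i)\Big|\le b\beta_{j-1}. \tag{8}$$
Hence $|F'''|\le4b\,\mathbf E\sum_j\beta_j^2D_j^2$.

Given $v_j=v$, the second moment of $D_j$ is at most the conditional variance of $x$ at the endpoint. So, for any real numbers $x_v$ attached to the open nodes,
$$|F'''|\le4b\sum_{t\in T_k}q_z(t)\sum_{v\prec t}\beta_v^2(x_t-x_v)^2. \tag{9}$$
The derivative of $\log q_z(t)$ is $\sum_i\beta_iD_i$, summed along the path to $t$. Therefore (8) also gives
$$e^{-2^kb}q_z\le q_{z+sx}\le e^{2^kb}q_z\qquad(0\le s\le1). \tag{10}$$

**Step 3: doubling the sample size.** Let $\xi(v)=\Gamma\pi_v(X)-P\Gamma\pi_v$, and let $\xi_1,\xi_2$ be independent copies of $\xi$. For $\ell\ge4^k$, put
$$U=\xi/\sqrt\ell,\qquad \widetilde U=(\xi_1+\xi_2)/\sqrt{2\ell}.$$
These vectors have the same mean and covariance. Each has oscillation at most $b=3/\sqrt\ell$, and $2^kb\le3$. By (5), for $v\prec t$, the increment of either vector between $v$ and $t$ has second moment at most $\delta_v^2/\ell$.

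Expand $F$ to second order at $z$, and bound both remainders using (9), (10) and (6). This gives
$$|\mathbb EF(z+U)-\mathbb EF(z+\widetilde U)|\le4e^3\,2^k\ell^{-3/2}\langle q_z,h_k\rangle .$$
For $\alpha\ge0$, convexity and (10) give
$$F(z+\widetilde U+\alpha h_k)\ge F(z+\widetilde U)+\alpha e^{-3}\langle q_z,h_k\rangle .$$
Take $\alpha=4e^62^k\ell^{-3/2}$. Then, for every $z$,
$$\mathbb EF(z+U)\le\mathbb EF(z+\widetilde U+\alpha h_k).$$
The same holds with $U$ and $\widetilde U$ exchanged.

Apply this to the $\ell$ summands of $Z_\ell$ one at a time, conditioning on the others. We obtain
$$\mathbb EF(z+Z_\ell)\le\mathbb EF\big(z+Z_{2\ell}+4e^62^k\ell^{-1/2}h_k\big),$$
and the same with $Z_\ell$ and $Z_{2\ell}$ exchanged.

Iterate over $\ell=n,2n,4n,\dots$. The shifts add up to at most $14e^6h_k$. The finite-dimensional central limit theorem and the boundedness of second moments now yield
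$$\mathbb EF(z+Z_n)\le\mathbb EF(z+G+14e^6h_k),$$
and the same with $Z_n$ and $G$ exchanged. By (7), the lemma holds with $C_0=14e^6+2$. ∎

## 4. Telescoping across scales

For $t\in T_k$, define
$$\varphi_k(t)=6C_0\sum_{v\prec t}s_v\big(2-(\nu_v/4^k)^{1/6}\big).$$
For $n\in I_k$, take $\Pi_n=\{\pi_t:t\in T_k\}$ and $\mathrm{pen}_n(\pi_t)=\varphi_k(t)/\sqrt n$. Define $B_n^\circ$ as in Theorem 2.

**Lemma 6.** For every $m\ge0$,
$$\|\mathbb EB_n^\circ\|_{[m]}\le CS_m,\qquad\text{where}\quad S_m=\max_{t\in T_m}\Big(\sum_{v\prec t}s_v+2^m\delta_t^2\Big).$$

*Proof.* Put
$$\Phi_k^+=\mathbb E\max_{T_k}\big(G-2^{k-1}R-\varphi_k+C_0h_k\big),\qquad \Phi_k^-=\mathbb E\max_{T_k}\big(G-2^{k+1}R-\varphi_k-C_0h_k\big).$$
Identity (4) holds for $B_n^\circ$ with $\max_{T_k}(Z_n-\lambda R-\varphi_k)$ in place of $\Psi_n(\lambda)$. This function is nonincreasing in $\lambda$, because $R\ge0$. Hence Lemma 5 gives
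$$\max_{n\in I_k}\sqrt n\,\mathbb EB_n^\circ\le2(\Phi_k^+-\Phi_k^-). \tag{11}$$

We claim that
$$\Phi_k^+\le\Phi_{k-2}^-+\mathbb E\Omega_k, \tag{12}$$
where
$$\Omega_k=\sum_{v:\,4^{k-2}<\nu_v\le4^k}\ \sum_{u\text{ child of }v}\big(G(u)-G(v)-4s_v\big)_+ .$$
Fix $t\in T_k$, and let $t'\in T_{k-2}$ be $t$ itself or its ancestor. Put $h=h_{k-2}(t')$ and $\sigma=\sum_{t'\preceq v\prec t}s_v$. Every node in this last sum has $4^{k-2}<\nu_v\le4^k$. Therefore
$$\begin{aligned}
G(t)-G(t')&\le4\sigma+\Omega_k,\\
2^{k-1}|R(t)-R(t')|&\le2\sigma,\\
h_k(t)&\le h+\sigma,\\
\varphi_k(t)-\varphi_{k-2}(t')&\ge6C_0(h/3+\sigma).
\end{aligned}$$
The second line is trivial if $t=t'$. Otherwise it follows from (5) and $\delta_{t'}^2=s_{t'}/\sqrt{\nu_{t'}}\le2^{2-k}\sigma$. The fourth line uses $1-16^{-1/6}\ge1/3$.

Since $6\sigma+C_0(2h+\sigma)\le6C_0(h/3+\sigma)$, these four inequalities give
$$\big(G-2^{k-1}R-\varphi_k+C_0h_k\big)(t)\le\big(G-2^{k-1}R-\varphi_{k-2}-C_0h_{k-2}\big)(t')+\Omega_k .$$
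This proves (12).

Sum (11) over $0\le k\le m$ and use (12). Since $\Phi_{-2}^-$ and $\Phi_{-1}^-$ are nonpositive,
$$\tfrac12\|\mathbb EB_n^\circ\|_{[m]}\le-\Phi_{m-1}^--\Phi_m^-+\sum_{k=0}^m\mathbb E\Omega_k . \tag{13}$$

Consider the last sum. Each node occurs in at most two of the $\Omega_k$. If $v$ occurs at all, then the root is open at stage $m$, so $\delta_v\le s_{\rm root}\le S_m$. By (5) and the Gaussian tail bound, an edge leaving level $j$ contributes at most $\delta_ve^{-8\cdot2^j}$ in expectation. Thus
$$\sum_{k\le m}\mathbb E\Omega_k\le2S_m\sum_{j\ge0}2^{2^{j+1}}e^{-8\cdot2^j}\le S_m .$$

Now let $k\in\{m-1,m\}$ and $t\in T_k$. Then $\sum_{v\prec t}s_v\le S_m$. Also $2^k\delta_t^2\le S_m$. This is immediate if $t\in T_m$, and otherwise $2^k\delta_t^2\le s_t\le S_m$.

Given $\pi\in\Pi$, evaluate the maximum defining $\Phi_k^-$ at the node whose cell contains $\pi$. By (5),
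$$\Phi_k^-\ge-2^{k+1}R(\pi)-(2+13C_0)S_m .$$
Since $\inf_\Pi R=0$, we get $\Phi_k^-\ge-CS_m$. Substituting in (13) finishes the proof. ∎

## 5. Proof of Theorem 1

**Lemma 7.** The tree can be chosen so that $\delta_v=\delta_{j(v)}$ depends only on the level, and
$$H_n\ge\tfrac1{72}\min(2^j,n\delta_j^2)\qquad\text{for all }j\ge0,\ n\ge1. \tag{14}$$

*Proof.* Suppose $\Pi$ contains $r\ge2$ policies at pairwise distances greater than $\varepsilon$. Let $\chi$ be the fraction of the $r^2$ ordered pairs that agree on the sample. Cauchy–Schwarz gives $K_n\ge1/\chi$. By Jensen's inequality,
$$H_n\ge-\log\mathbb E\chi\ge-\log\big(r^{-1}+(1-r^{-1})e^{-n\varepsilon^2}\big).$$
Let $y=\min(\log r,n\varepsilon^2)$. The right side is at least $y-\log2$, and also at least $(1-e^{-y})/2$. Use the first bound when $y\ge1$ and the second when $y<1$. This gives
$$H_n\ge\tfrac14\min(\log r,n\varepsilon^2). \tag{15}$$

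Let $\varepsilon_j$ be the infimum of the radii for which $2^{2^j}$ closed balls centered in $\Pi$ cover $\Pi$. For $\varepsilon<\varepsilon_j$, there are more than $2^{2^j}$ policies at pairwise distances greater than $\varepsilon$. So (15) gives $H_n\ge\frac18\min(2^j,n\varepsilon_j^2)$.

Choose a partition $\mathcal B_j$ into at most $2^{2^j}$ cells of diameter at most $3\varepsilon_j$. (If $\varepsilon_j=0$, use the classes of policies at distance zero.) For $j\ge1$, let $\mathcal A_j$ be the common refinement of $\mathcal B_0,\dots,\mathcal B_{j-1}$. It has at most $2^{2^j}$ cells.

Take $\delta_0=\operatorname{diam}\Pi$ and $\delta_j=\min(\delta_0,3\varepsilon_{j-1})$. Then (14) holds for $j\ge1$. For $j=0$ it follows from (15) with $r=2$. ∎

Use this tree, and write $s_j,\nu_j$ for the common values at level $j$. Then $T_k$ is the whole of level $\tau_k=\min\{j:\nu_j>4^k\}$. The penalty $\varphi_k$ is constant on $T_k$, so it cancels from $B_n^\circ$. By (14),
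$$\delta_{\tau_k}^2\le72\cdot4^{-k}H_{4^k}. \tag{16}$$

**Bounding $S_m$.** For $j<\tau_m$, let $k\in\{0,\dots,m\}$ be the least index with $\nu_j\le4^k$. Then $2^k\le2\sqrt{\nu_j}$, and (14) gives $2^j\le72H_{4^k}$. Hence
$$s_j=2^j/\sqrt{\nu_j}\le144\cdot2^{-k}H_{4^k}.$$
Each $k$ arises from at most two levels, because $\nu_{j+1}\ge2\nu_j$. Together with (16), this gives
$$S_m\le C\sum_{k\le m}2^{-k}H_{4^k}. \tag{17}$$

**Passing from $\Pi_n$ to $\Pi$.** Fix $n\in I_k$ and put $\delta=\delta_{\tau_k}$. Let
$$\omega_n=\sup\{P_n|\pi-\pi'|:\ \pi,\pi'\in\Pi,\ \rho(\pi,\pi')\le\delta\}.$$
If $\pi$ lies in the cell $t\in T_k$, then
$$R(\pi)\le R(t)+\delta^2,\qquad \max_{\Pi_n}J_n-J_n(\pi_t)\le\widehat R_n(\pi)+\omega_n .$$
Therefore $B_n\le B_n^\circ+\delta^2+2\omega_n$.

On the sample, the functions $|\pi-\pi'|$ in the definition of $\omega_n$ give at most $K_n^2$ vectors. Each has squared Euclidean norm at most $n\omega_n$. Symmetrization, the maximal inequality for finitely many Rademacher sums, and Cauchy–Schwarz give
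$$\mathbb E\omega_n\le\delta^2+4\,\mathbb E\sqrt{\omega_n\log K_n/n}\le\delta^2+4\sqrt{H_n\,\mathbb E\omega_n/n}.$$
Hence $\mathbb E\omega_n\le2\delta^2+16H_n/n$. Using (16) and $H_n\le4H_{4^k}$, we obtain
$$\sqrt n\,\mathbb EB_n\le\sqrt n\,\mathbb EB_n^\circ+C2^{-k}H_{4^k}.$$
Lemma 6 and (17) now prove (2).

For (3), choose $m$ with $N\in I_m$. The left side of (3) is at most $2\|\mathbb EB_n\|_{[m]}$. Since $H_{4^k}\le4H_n$ for $4^{k-1}<n\le4^k$,
$$\sum_{k\le m}2^{-k}H_{4^k}\le C\sum_{n\le4^m}H_n/n^{3/2}.$$

Finally, suppose $\Pi$ has VC dimension $d\ge1$; the case $d=0$ is trivial. Then $H_n\le n$ always, and Sauer's lemma gives $H_n\le d\log(en/d)$ for $n\ge d$. Summing separately over $4^k<d$ and $4^k\ge d$ gives $\sum_k2^{-k}H_{4^k}\le C\sqrt d$. ∎

## 6. Proof of Theorem 2

**(a)** The canonical distance of $W$ is $\rho$. Talagrand's majorizing measure theorem [T, Theorem 2.10.1] states that there are partitions as in Section 3 with
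$$\sup_{\pi\in\Pi}\sum_{j\ge0}2^{j/2}\operatorname{diam}A_j(\pi)\le Cw,$$
where $A_j(\pi)$ is the cell of $\mathcal A_j$ containing $\pi$.

Take $\delta_v$ to be the diameter of the cell $v$. For $t\in T_m$ we have $2^m\delta_t^2\le s_t$, so $S_m\le Cw$ for every $m$. Lemma 6 gives the bound. The tree, the sets $\Pi_n$ and the penalties use only $\Pi$, $\mu$ and the scaling by $M$. The statement about $\widehat V$ follows exactly as (1) did.

**(b)** We use a conjugate-prior argument. A fixed-$n$ bound of this form for the Gaussian location model appears in [SAA, Proposition 2.1].

Fix a finite $\Pi'\subset\Pi$. It generates a finite partition of $\mathcal X$. Let $E_1,\dots,E_r$ be the cells of positive mass, with masses $p_1,\dots,p_r$. Define
$$\Lambda(y)=\sup_{\pi\in\Pi}\sum_iy_i\,\mu(\pi1_{E_i})/\sqrt{p_i}.$$
This function is Lipschitz and positively homogeneous. For a standard Gaussian vector $\zeta$, we have $\mathbb E\Lambda(\zeta)\ge\mathbb E\max_{\Pi'}W$.

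Fix $N$. Put a prior on $g$ by setting $g=\theta_i$ on $E_i$, where the variables $(1+\theta_i)/2$ are independent $\mathrm{Beta}(Np_i/2,Np_i/2)$. Among $N$ observations, let $n_i$ be the number that fall in $E_i$, and let $\Sigma_i$ be the sum of their scores. The posterior mean of $\theta_i$ is $\bar\theta_i=\Sigma_i/(Np_i+n_i)$. So any estimator with values in $\Pi$ that uses at most $N$ observations has Bayes regret at least
$$\Delta_N=\mathbb E\Lambda\big((\sqrt{p_i}\,\theta_i)_i\big)-\mathbb E\Lambda\big((\sqrt{p_i}\,\bar\theta_i)_i\big)\ge0 .$$
Both suprema in (b) are therefore at least $\sqrt N\Delta_N$.

Let $N\to\infty$. Then $(\sqrt{Np_i}\,\theta_i)_i$ converges in law to $\zeta$, and $n_i/(Np_i)\to1$. By the central limit theorem conditionally on $\theta$, the vector $(\sqrt{Np_i}\,\bar\theta_i)_i$ converges in law to $(\zeta+\zeta')/2$, where $\zeta'$ is an independent copy of $\zeta$. All these coordinates have second moments at most 1. Hence
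$$\sqrt N\Delta_N\to(1-2^{-1/2})\,\mathbb E\Lambda(\zeta).$$
Taking the supremum over $\Pi'$ proves (b), with $c=1-2^{-1/2}$. ∎

## 7. Proof of Theorem 3

By monotonicity, $u_k=2^kb_{4^k}$ is summable. Choose a positive summable sequence $u_k'$ with $u_k/u_k'\to0$, and put $a_k=\sum_ju_j'(2/3)^{|j-k|}$. Then
$$\sum_ka_k<\infty,\qquad \tfrac23\le a_{k+1}/a_k\le\tfrac32,\qquad u_k/a_k\to0 .$$
In both parts it therefore suffices to prove
$$\mathbb E_gR(\hat\pi_n)\ge c\,2^{-k}a_k\qquad\text{for all large }k\text{ and all }n\in I_k. \tag{18}$$

**(a)** Put
$$\alpha_k=\sum_{j\ge k}a_j,\qquad L_k=\alpha_k^2,\qquad p_k=L_k-L_{k+1}=a_k(\alpha_k+\alpha_{k+1}),\qquad r_k=2^{-k}\sqrt{p_k}.$$
Then $4/9\le p_{k+1}/p_k\le3/2$. It follows that $4^kp_k\to\infty$ and $r_k/3\le r_{k+1}<r_k$.

Choose $k_0$ so that $L_k\le1$ and $4^kp_k\ge1$ for $k\ge k_0$. For these $k$, set $g=-(r_k-r_{k+1})/p_k$ on $(L_{k+1},L_k]$. Set $g=-1$ elsewhere. Then $-1\le g<0$. The regret $R(1_{[0,t]})=\int_0^t|g|$ increases with $t$ and equals $r_k$ at $t=L_k$.

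Generate the scores as follows. Mark observation $i$ with probability $|g(X_i)|$, and draw independent fair signs $\sigma_i$. Set $\Gamma_i=-1$ if $i$ is marked, and $\Gamma_i=\sigma_i$ otherwise.

Let $n\in I_k$ and $x=\sqrt{np_k}$. Then $x\to\infty$ as $k\to\infty$, and $nr_k\le2x$. By the Markov and Chebyshev inequalities, for large $k$ the following hold together with probability at least $1/2$:

- At most $16x$ marked points lie in $[0,L_k]$.
- At most $8nL_k$ points lie in $[0,L_{k+1}]$.
- At least $x^2/2$ points lie in $(L_{k+1},L_k]$.

Condition on points and marks with these properties. The next two events are then independent.

1. The signs $\sigma_i$ in $(L_{k+1},L_k]$ sum to more than $33x$. By the central limit theorem, this has probability at least $c$.
2. For every $t\le L_{k+1}$, the signs in $(t,L_{k+1}]$ sum to at least $-x$. This asks a simple random walk of at most $8nL_k$ steps to stay at or above $-x$, where $1\le x\le\sqrt{nL_k}$. By the reflection principle and the local limit theorem, it has probability at least $cx/\sqrt{nL_k}=c\sqrt{p_k/L_k}$.

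The marks lower any of these sums by at most $32x$ in total. So, on both events, the threshold $L_k$ has strictly larger empirical value than every $t\le L_{k+1}$. Every ERM then has regret at least $r_{k+1}$. Hence
$$\mathbb E_gR(\hat\pi_n)\ge c\,r_k\sqrt{p_k/L_k}=c\,2^{-k}p_k/\alpha_k\ge c\,2^{-k}a_k,$$
which is (18).

**(b)** We use a random-sign construction in the style of Antos and Lugosi [AL]. For each $k\ge k_0$, let $\mathcal X$ contain a block of $k^2$ atoms, each of mass $p_k=a_k^2/k^4$. Put $g_k=2^{-k-3}/\sqrt{p_k}$, which tends to zero. Take $k_0$ so large that the total mass is at most 1 and every $g_k\le1$. One further atom carries the remaining mass.

Let $\Pi$ consist of the indicators of finite sets. We have $\sum_x\sqrt{\mu\{x\}}<\infty$, so $w<\infty$. Also $H_n\le\sum_x\min(1,n\mu\{x\})$, so
$$\sum_nH_n/n^{3/2}\le C\sum_x\sqrt{\mu\{x\}}<\infty .$$

Draw independent fair signs $\theta_x$. Set $g(x)=\theta_xg_k$ on block $k$, and $g=0$ on the extra atom. For $n\in I_k$, let $D_n$ count the atoms of block $k$ at which $\hat\pi_n(x)\ne1\{\theta_x=1\}$. Then $R(\hat\pi_n)\ge p_kg_kD_n$.

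Let $\mathbb P$ be the joint law of $\theta$, the $n$ observations and the rule's randomness. Let $\mathbb Q$ be the same law with $g$ replaced by 0 on block $k$. Under $\mathbb Q$, the count $D_n$ is $\mathrm{Binomial}(k^2,1/2)$, so $\mathbb Q(D_n\le k^2/4)\le e^{-k^2/8}$. Moreover,
$$\mathbb E_{\mathbb Q}(d\mathbb P/d\mathbb Q)^2=(1+k^2p_kg_k^2)^n\le e^{k^2/16}.$$
Cauchy–Schwarz gives $\mathbb P(D_n\le k^2/4)\le e^{-k^2/32}$.

This bound is summable over $n$, since $|I_k|<4^{k+1}$. So, for almost every $\theta$, we have $\mathbb P(D_n\le k^2/4\mid\theta)\to0$. For such a $\theta$ and all large $n$,
$$\mathbb E_gR(\hat\pi_n)\ge k^2p_kg_k/8=2^{-k-6}a_k,$$
which is (18). ∎

## 8. Proof of Proposition 4

**(a)** We use two standard facts [vdVW, Sections 2.10 and 1.12]. A uniformly bounded Donsker class multiplied by a bounded function is Donsker. Weak convergence to a tight limit is uniform over test functions that are bounded by 1 and 1-Lipschitz.

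By the first fact, $Z_n$ converges weakly to a tight version of $G$ in $\ell^\infty(\Pi)$. The variables $\sup_\Pi|Z_n|$ are tight, and their variances are bounded by the Efron–Stein inequality. They are therefore bounded in $L^2$.

The maps $z\mapsto\sup_\Pi(z-\lambda R)$, $\lambda\ge0$, are 1-Lipschitz and are bounded in absolute value by $\sup|z|$. The second fact and truncation give
$$\sup_{\lambda\ge0}|\mathbb E\Psi_n(\lambda)-\Phi(\lambda)|\to0,\qquad\text{where }\Phi(\lambda)=\mathbb E\sup_\Pi(G-\lambda R).$$
The function $\Phi$ is finite, nonnegative and nonincreasing. Hence $\Phi(\sqrt n/2)-\Phi(\sqrt n)\to0$, and (4) gives the claim.

**(b)** Put $\bar\varepsilon_n=\max(\sqrt{\varepsilon_n},n^{-1/4})$. For large $n$, define $j(n)\ge1$ by
$$\bar\varepsilon_n/\sqrt n\le2^{-j(n)}<2\bar\varepsilon_n/\sqrt n .$$
Let $d_j=1+\max\{\lceil n2^{1-j}\rceil:j(n)=j\}$, with $\max\emptyset=0$. Then $d_j2^{-j}\to0$.

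Let $\mu$ be uniform on $(0,1]$ and $g\equiv-1/2$. Let $\mathcal C_j$ consist of the subsets of $E_j=(2^{-j},2^{1-j}]$ that have measure at least $2^{-j-1}$ and are unions of at most $d_j$ intervals with rational endpoints. Let $\Pi$ consist of the zero policy and the indicators of all these sets. Then $R(\pi)=\mu(\pi)/2$.

*The class is Donsker.* Put $Y_j=\sup_{\mathcal C_j}\sqrt n|P_n-P|$. The class $\mathcal C_j$ has VC dimension at most $2d_j$ and envelope $1_{E_j}$. The maximal inequality for VC classes [vdVW, Theorems 2.6.7 and 2.14.1] gives $\mathbb EY_j\le C\sqrt{d_j2^{-j}}$. The Efron–Stein inequality gives $\operatorname{Var}Y_j\le2^{-j}$. So, uniformly in $n$,
$$\mathbb E\sup_{j>J}Y_j\le C\sup_{j>J}\sqrt{d_j2^{-j}}+2^{-J/2}\longrightarrow0\qquad(J\to\infty).$$
Each finite union $\bigcup_{j\le J}\mathcal C_j$ is a VC class, hence Donsker. The empirical process on $\Pi$ is therefore asymptotically tight, and $\Pi$ is Donsker.

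*ERM is slow.* Let $j=j(n)$ and $x=n2^{-j}\ge n^{1/4}$. With probability tending to one, all of the following hold:

- $E_j$ contains at most $2x$ observations.
- More than $x/8$ of them have score $+1$.
- $(0,2^{-j-4}]$ contains fewer than $x/8$ observations.

On this event, delete from $E_j$ tiny intervals around the observations with score $-1$. The result is a member of $\mathcal C_j$ with total score greater than $x/8$. Neither the zero policy nor any member of $\mathcal C_i$ with $i\ge j+5$ can match it. So every ERM lies in some $\mathcal C_i$ with $i\le j+4$, and has regret at least $2^{-j-6}$.

Thus, for all large $n$,
$$\mathbb ER(\hat\pi_n)\ge2^{-7}\bar\varepsilon_n/\sqrt n\ge\varepsilon_n/\sqrt n .\qquad∎$$
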